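\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\title[Sharp generation theorems]{Sharp generation theorems for elliptic operators with unbounded diffusion, drift and potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the maximal realization in $L^p(\R^N)$ of
$A=(1+|x|^\alpha)\Delta+b|x|^{\gamma-1}x\cdot\nabla-V$
to generate an analytic semigroup. They hold for all $N\ge1$, $1\le p<\infty$, $\alpha,\gamma\ge0$, $b\in\R$ and every locally bounded $V\ge0$. For $V=c|x|^\beta$, with any $\beta\ge0$ and $c\in\R$, we also characterize the generation of a strongly continuous semigroup, compute the angle of analyticity and, for $p>1$, decide when the domain is the natural weighted Sobolev space.
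\end{abstract}
\maketitle

\section{Introduction}
Whether an elliptic operator with unbounded coefficients generates a semigroup in $L^p(\R^N)$ depends on the balance of its terms at infinity. We first review what is known for coefficients of polynomial growth.

Diffusion coefficients $q$ of at most quadratic growth, with drift of order $q^{1/2}$, are treated in \cite{FL} for all $p$. For $\alpha>2$, the operator $(1+|x|^\alpha)\Delta+b|x|^{\alpha-2}x\cdot\nabla$ generates an analytic semigroup if $p>1$ and $N/p<N-2+b$, see \cite{MS,MST}. Power potentials were added, for $b=0$, in \cite{LR,CRT}. Boutiah, Gregorio, Rhandi and Tacelli \cite{BGRT} then proved that the maximal realization of
\[
(1+|x|^\alpha)\Delta+b|x|^{\alpha-2}x\cdot\nabla-c|x|^\beta
\]
generates an analytic semigroup, and identified its domain, when $N>2$, $\alpha>2$, $\beta>\alpha-2$, $c>0$ and $1<p<\infty$. The case $\alpha<2$, with singular lower order terms, is studied in \cite{BCGT}. For the scale invariant operator $|x|^\alpha\Delta+b|x|^{\alpha-2}x\cdot\nabla-c|x|^{\alpha-2}$, generation for $1<p<\infty$ is characterized in \cite{MOSS} through the roots of an indicial polynomial.

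General sufficient conditions are given in \cite{MPPS,MPRS,So}. In \cite{MPPS} the potential is comparable to a smooth function of controlled oscillation, the drift is bounded by a multiple of $(qV)^{1/2}$, and its divergence satisfies a lower bound. Apart from smoothness at the origin, this gives analyticity for $1<p<\infty$ when the drift has order $|x|^\gamma$ and $V=c|x|^\beta$ with $c>0$, $\beta>\alpha-2$, $2\gamma\le\alpha+\beta$. Conditions of this kind cannot simply be dropped, as the example $u''-x^3u'-c|x|^\beta u$ in \cite{AMP} shows. Results in $L^1$ can be found in \cite{AMP,FL,MPRS}, and \cite{Pe} shows that anisotropic growth of the diffusion can destroy analyticity there.

Here we replace the hypotheses of \cite{BGRT} by necessary and sufficient conditions, for the larger class
\begin{equation}\label{A}
A=L-V,\qquad L=q\Delta+F\cdot\nabla,\qquad q=1+|x|^\alpha,\qquad F=b|x|^{\gamma-1}x .
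\end{equation}
Throughout, $N\ge1$, $1\le p<\infty$, $\alpha,\gamma\ge0$, $b\in\R$, and $V\in L^\infty_{loc}(\R^N)$ is real. We normalize $q=1$ if $\alpha=0$, and we put $\gamma=0$ if $b=0$. The realization $A_p$ has the domain
\[
D_{p,max}(A)=\{u\in L^p\cap W^{1,p}_{loc}:\ \Delta u\in L^p_{loc},\ Au\in L^p\},
\]
which for $p>1$ is the maximal domain of \cite{BGRT}. The exponents fall into three ranges:
\begin{itemize}
\item[(I)] $\alpha\le2$ and $\gamma\le\alpha/2$;
\item[(II)] $\alpha>2$ and $\gamma\le\alpha-1$;
\item[(III)] $\gamma>\max\{\alpha-1,\alpha/2\}$.
\end{itemize}
Let $V\ge0$. In range (II), let $h_{R,n}$ solve $Ah=0$ in $\{R<|x|<n\}$, with $h=1$ on $|x|=R$ and $h=0$ on $|x|=n$. Let $h_R$ be its increasing limit as $n\to\infty$, and set
\begin{equation}\label{defs}
s(V)=\sup\big\{s:\ \exists\,C,R_1\text{ such that }h_R(x)\le C(R/|x|)^s\text{ for }|x|\ge R\ge R_1\big\}.
\end{equation}
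In range (III), set
\begin{equation}\label{defl}
\ell(V)=\lim_{R\to\infty}\ \inf_{0\ne u\in C_c^\infty(\{|x|>R\})}
\frac{\int(|\nabla u|^2+q^{-1}V|u|^2)\,dx}{\int|x|^{2\gamma-2\alpha}|u|^2\,dx}.
\end{equation}
Our main result, Theorem \ref{main}, is that $A_p$ generates an analytic semigroup
\begin{itemize}
\item always in range (I);
\item if and only if $s(V)>N/p$ in range (II);
\item if and only if $\ell(V)>0$ in range (III).
\end{itemize}
In the first two ranges the angle is $\pi/2$. No regularity, growth or symmetry of $V$ is assumed. The operators of \cite{BGRT} lie in range (II) and have $s(V)=\infty$. For $V=c|x|^\beta$, with $c$ of either sign, Theorems \ref{power} and \ref{domain} give an explicit classification that includes the borderline cases and the non-analytic semigroups.

Section \ref{sec2} reduces the problem to uniform estimates in balls, and Section \ref{sec3} proves these estimates. Section \ref{sec4} contains the necessary conditions and the main theorem. Section \ref{sec5} deals with power potentials and with the domain.

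\medskip
{\large\bf Notation.}
We write $\jx=(1+|x|^2)^{1/2}$, $B(y,R)$ for open balls, $B(R)=B(0,R)$, $E(R)=\{|x|>R\}$ and $S(R,R')=\{R\le|x|<R'\}$. The characteristic function of $E$ is $\chi_E$, and $f\asymp g$ means that $f/g$ lies between two positive constants. For $0<\theta<\pi/2$ we put $\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|\le\pi/2+\theta\}$. Analytic semigroups are strongly continuous. Their angle is the supremum of those $\theta$ for which the resolvent exists and is $O(|\lambda|^{-1})$ for large $\lambda\in\Sigma_\theta$. A subsolution satisfies $Az\ge0$ weakly. Constants never depend on the index $n$ of the ball $B(n)$.

\section{Solvability in balls and uniqueness}\label{sec2}
We shall use the following standard facts.

\emph{Maximum principle.} It holds in a bounded domain whenever there is a supersolution that is positive on the closure. The positive part of a subsolution is a subsolution.

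\emph{Kato's inequality.} Let $-\Delta u+\Psi_1\cdot\nabla u-\dive(\Psi_2u)+Wu=g$ weakly, with bounded real $\Psi_i$ and bounded complex $W$. Then $|u|$ satisfies the inequality ``$\le$'' with $\re W$ and $|g|$ in place of $W$ and $g$.

\emph{Local boundedness.} Let $z\ge0$ vanish on $\partial B(n)$, be extended by zero, and satisfy weakly
\[
-\Delta z+\Psi_1\cdot\nabla z-\dive(\Psi_2z)\le M\rho^{-2}z+g\quad\text{in }B(y,\rho)\cap B(n),
\]
where $|\Psi_i|\le M/\rho$. Then, for $1\le r\le\infty$,
\begin{equation}\label{loc}
\|z\|_{L^\infty(B(y,\rho/2))}\le C(M,N)\big(\rho^{-N/r}\|z\|_{L^r(B(y,\rho))}+\rho^2\|g\|_{L^\infty(B(y,\rho))}\big).
\end{equation}
See \cite[Theorems 8.17 and 8.25]{GT}; the case $r=1$ follows by the usual iteration on concentric balls.

\emph{Interior regularity.} The local $L^p$ norms of $u$ and $Au$ control those of $\nabla u$ and $\Delta u$ on smaller sets. This includes $p=1$, since it only requires cutoffs and $\|\nabla v\|_p\le\eps\|\Delta v\|_p+C\eps^{-1}\|v\|_p$. If $u\in D_{p,max}(A)$ and $\lambda u-Au\in L^\infty_{loc}$, then $u\in W^{2,r}_{loc}$ for all $r<\infty$.

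As in \cite{BGRT}, we exploit the fact that $F/q$ is a gradient. Put
\[
\mu(x)=\frac1{q(x)}\exp\int_0^{|x|}\frac{b\,t^\gamma}{q(t)}\,dt,\qquad d\mu=\mu\,dx .
\]
Then $Lu=\mu^{-1}\dive(q\mu\nabla u)$, so the Dirichlet realization of $A$ in $B(n)$ is self-adjoint in $L^2(B(n),\mu)$. It gives consistent positive $C_0$-semigroups $T_n(t)$ in $L^p(B(n))$, whose generators have the same spectrum for all $p$. We denote the resolvent by $J_n(\lambda)$. These operators act on functions on $\R^N$ by restriction and extension by zero, and $T_n(t)$ increases with $n$.

Let $X=L^p(\R^N)$ and let $X'$ be the space normed by $\|\mu u\|_{p'}$. They are in duality through $\int uv\,d\mu$. An operator that is symmetric for this bilinear pairing, such as $J_n(\lambda)$, has the same norm in $X$ and in $X'$.

Uniqueness will come from the following condition.
\begin{itemize}
\item[(U)] There are $\omega\in\R$ and radial functions $V_0\in L^\infty_{loc}$ and $0<U\in W^{2,\infty}_{loc}$ such that $V_0\le V$, $(L-V_0)U\le\omega U$ and $U\notin L^p$.
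\end{itemize}
If $V\ge0$, it holds with $V_0=0$, $U=1$ and $\omega=0$.

\begin{lemma}\label{unique}
Assume {\rm(U)} and let $\lambda\ge\omega$. If $0\le z\in L^p$ is locally Lipschitz and $Az\ge\lambda z$ weakly in $\R^N$, then $z=0$. In particular, $\lambda-A_p$ is injective.
\end{lemma}
\begin{proof}
The spherical mean $\bar z$ belongs to $L^p$ and satisfies $(L-V_0-\omega)\bar z\ge0$. By the maximum principle in balls, $\bar z/U$ is nondecreasing in $|x|$. Since $U\notin L^p$, we get $\bar z=0$. If $A_pu=\lambda u$, apply this to $z=|u|$.
\end{proof}

\begin{proposition}\label{approx}
Assume {\rm(U)}. Then $A_p$ generates a $C_0$-semigroup $T(\cdot)$ if and only if $\|T_n(t)\|_p\le Me^{\omega't}$ for some $M,\omega'$ and all $n,t$. In that case $T_n(t)$ increases strongly to $T(t)$.

If $\|J_n(\lambda)\|_p\le C/|\lambda|$ for all $n$ and all $\lambda\in\Sigma_\theta$ with $|\lambda|\ge\lambda_0$, then $A_p$ generates an analytic semigroup of angle at least $\theta$.
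\end{proposition}
\begin{proof}
Suppose the bound holds. By monotone convergence, $T_n(t)$ tends strongly to a semigroup $T(t)$. For $u\in C_c^\infty$, the identity $T_n(t)u-u=\int_0^tT_n(\tau)Au\,d\tau$ passes to the limit, so $T(\cdot)$ is strongly continuous. The resolvent of its generator is $\lim_nJ_n(\lambda)$ for large $\lambda$. By interior regularity the generator is a restriction of $A_p$, and by Lemma \ref{unique} it equals $A_p$.

Conversely, let $A_p$ be a generator. Take $\lambda$ large, $0\le f\in C_c$ and $u=(\lambda-A_p)^{-1}f$. Lemma \ref{unique}, applied to $u^-$, gives $u\ge0$. The maximum principle gives $J_n(\lambda)f\le u$, and the exponential formula gives $0\le T_n(t)\le T(t)$.

Under the last hypothesis, the contour integral representation bounds $\|T_n(t)\|_p$ by $Me^{\omega'|t|}$ on each sector $|\arg t|\le\theta'<\theta$. Vitali's theorem completes the proof.
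\end{proof}

\section{Resolvent estimates in $L^p(\R^N)$}\label{sec3}
The function $u=J_n(\lambda)f$ solves $\fa_\lambda(u,v)=\int q^{-1}f\bar v$ for all $v\in H^1_0(B(n))$, where
\[
\fa_\lambda(u,v)=\int\Big(\nabla u\cdot\nabla\bar v-\frac Fq\cdot\nabla u\,\bar v+\frac{V+\lambda}{q}u\bar v\Big)dx .
\]
The next lemma turns coercivity into $L^r$ bounds without using an upper bound on the potential. It combines the weighted energy method of \cite{CT,Da} with the passage from local integral bounds to uniform bounds used in \cite{St}.

\begin{lemma}\label{weight}
For $M\ge1$ there are $\eta,C>0$, depending only on $M$ and $N$, with the following property. Let $\rho,w\in C^1(\R^N)$ be positive, with $|\nabla\rho|\le\eta$ and $\rho|\nabla\log w|\le\eta$. Let
\[
\fa(u,v)=\int(\nabla u\cdot\nabla\bar v-\Psi\cdot\nabla u\,\bar v+Wu\bar v)\,dx,\qquad u,v\in H^1_0(B(n)),
\]
with $\Psi$ real, $W$ bounded, $|\Psi|\le M/\rho$ and $\re W\ge-M/\rho^2$. Assume that
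\begin{equation}\label{coerc}
\mathcal N(u):=\int(|\nabla u|^2+\rho^{-2}|u|^2)\,dx\le M|\fa(u,u)|,\qquad u\in H_0^1(B(n)).
\end{equation}
Then, for bounded $g$, the solution of $\fa(u,v)=\int g\bar v$ satisfies
\[
\|wu\|_r\le C\|w\rho^2g\|_r,\qquad 1\le r\le\infty .
\]
\end{lemma}
\begin{proof}
The solution exists by the Lax--Milgram lemma. We take $\eta\le1/2$ and first treat $r=\infty$, assuming only $\rho|\nabla\log w|\le3\eta$. Fix $y$ and put
\[
\zeta(x)=\big(1+\eta|x-y|/\rho(y)\big)^{-N},\qquad e^\psi=w\rho\zeta,\qquad v=e^\psi u .
\]
Since $\rho(x)\le\rho(y)+\eta|x-y|$, we have $|\nabla\psi|\le(N+4)\eta/\rho$. Moreover,
\[
\fa(e^{-\psi}v,e^\psi v)-\fa(v,v)=\int\Big(2i\,\nabla\psi\cdot\im(\bar v\nabla v)+(\Psi\cdot\nabla\psi-|\nabla\psi|^2)|v|^2\Big)dx .
\]
For small $\eta$, this has modulus at most $\mathcal N(v)/(2M)$. Hence $\mathcal N(v)\le2M\|\rho e^\psi g\|_2\|v/\rho\|_2$, and so
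\[
\|w\zeta u\|_2\le2M\|w\zeta\rho^2g\|_2\le C\rho(y)^{N/2}\|w\rho^2g\|_\infty .
\]
On $B(y,\rho(y))$ the functions $\rho,w,\zeta$ are comparable to their values at $y$. Kato's inequality and \eqref{loc} give $w(y)|u(y)|\le C\|w\rho^2g\|_\infty$.

The same argument applies to the adjoint form, with the weight $1/(w\rho^2)$. By duality this gives the case $r=1$. The other cases follow by interpolation.
\end{proof}

\begin{proposition}\label{suffI}
Let $V\ge0$. Let $\theta<\pi/2$ in range {\rm(I)}, and $0<\theta<\arctan(2\sqrt{\ell(V)}/|b|)$ in range {\rm(III)}. Then $\|J_n(\lambda)\|_p\le C/|\lambda|$ for large $\lambda\in\Sigma_\theta$, uniformly in $n$.
\end{proposition}
\begin{proof}
We check the hypotheses of Lemma \ref{weight} for $\fa_\lambda$, with $w=1$, with $M$ independent of $\lambda$, and with $\rho^2\le Cq/|\lambda|$. The assertion then follows on taking $g=f/q$. Write
\[
Q(u)=\int(|\nabla u|^2+q^{-1}V|u|^2),\qquad \fm(u)=\int q^{-1}|u|^2 .
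\]

In range (I), take $\rho^{-2}=|\lambda|\jx^{-\alpha}$. Both $|\nabla\rho|$ and $\rho|F|/q$ are at most $C|\lambda|^{-1/2}$. Since $|Q+\lambda\fm|\ge c_\theta(Q+|\lambda|\fm)$, the drift term can be absorbed, and \eqref{coerc} holds for large $|\lambda|$.

In range (III), put $\nu=\gamma-\alpha>-1$ and $\rho^{-2}=|\lambda|\jx^{-\alpha}+\jx^{2\nu}$. Then $|F|/q\le C/\rho$, and $|\nabla\rho|\le C\rho/\jx$ tends to zero uniformly as $|\lambda|\to\infty$. Choose $\ell'<\ell(V)$ with $\theta<\theta':=\arctan(2\sqrt{\ell'}/|b|)$. Take a smooth partition $\zeta_1^2+\zeta_2^2=1$, where $\zeta_1$ has compact support and equals $1$ on a large ball. From \eqref{defl} and the identity
\[
Q(u)=Q(\zeta_1u)+Q(\zeta_2u)-\int(|\nabla\zeta_1|^2+|\nabla\zeta_2|^2)|u|^2
\]
we find $C_1\ge0$ such that
\[
Q_1(u):=Q(u)+C_1\fm(u)\ge\ell'\|\jx^\nu u\|_2^2 .
\]
Let $Z=\im(\bar u\nabla u)/|u|$, with $Z=0$ where $u=0$. Then
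\[
Q_1(u)=Q_1(|u|)+\|Z\|_2^2\ge2\sqrt{\ell'}\,\|\jx^\nu u\|_2\|Z\|_2 .
\]
Put $\Psi_0=b\jx^{\nu-1}x$ and $I=\im\int\Psi_0\cdot\nabla u\,\bar u$. The last inequality gives $|I|\le Q_1\cot\theta'$, that is, $|\arg(Q_1-iI)|\le\pi/2-\theta'$. Therefore
\[
|Q_1-iI+\lambda\fm|\ge c_\theta(Q_1+|\lambda|\fm),\qquad\lambda\in\Sigma_\theta .
\]
The difference between $\fa_\lambda(u,u)$ and $Q_1-iI+\lambda\fm$ is
\[
\frac12\int\dive\Psi_0\,|u|^2-\int\Big(\frac Fq-\Psi_0\Big)\cdot\nabla u\,\bar u-C_1\fm .
\]
At infinity, $\dive\Psi_0=o(\jx^{2\nu})$ and $F/q-\Psi_0=o(\jx^\nu)$. So the difference is bounded by $\eps Q_1+C_\eps\fm$ for every $\eps>0$. This proves \eqref{coerc} for large $|\lambda|$.
\end{proof}

We turn to range (II). Put $b_0=b$ if $\gamma=\alpha-1$ and $b_0=0$ otherwise, and let
\[
a=\alpha-2>0,\qquad s_0=\tfrac12(N-2+b_0).
\]
Then $\mu\asymp\jx^{b_0-\alpha}$. With Section \ref{sec5} in mind, we assume only that
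\begin{equation}\label{hardy}
V\ge-s_0^2|x|^a\quad\text{for large }|x|.
\end{equation}
There is $\delta>0$ such that, for every $\sigma$,
\begin{equation}\label{Lpower}
L|x|^{-\sigma}=\big((\sigma-s_0)^2-s_0^2+O(|x|^{-\delta})\big)|x|^{a-\sigma}\qquad(|x|\to\infty).
\end{equation}
Fix $0<\eps<\min\{\delta,a/2\}$ and put $U_R=(R/|x|)^{s_0}\big(2-(R/|x|)^\eps\big)$. By \eqref{hardy} and \eqref{Lpower}, there is $R_0$ such that
\[
AU_R\le-\tfrac12\eps^2|x|^a(R/|x|)^{s_0+\eps},\qquad|x|\ge R\ge R_0 .
\]
Thus the maximum principle holds in bounded subsets of $E(R_0)$, and \eqref{defs} still makes sense.

Let $G_R$ be the Dirichlet Green operator of $-A$ in $E(R)\cap B(n)$. It is positive and symmetric with respect to $\mu$. Write $r_j=2^jR$ and $S_j=S(r_j,r_{j+1})$ for $j\ge0$. Comparison with $U_R$ gives
\begin{equation}\label{barrier}
h_R\le2(R/|x|)^{s_0},\qquad G_R(\chi_{S_j})\le C2^{j\eps}r_j^{-a}(r_j/|x|)^{s_0}\qquad\text{in }E(R).
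\end{equation}
Comparison with the powers in \eqref{Lpower} then gives
\begin{equation}\label{slower}
s(V)\ge s_0+\sqrt{s_0^2+c_0},\qquad c_0=\liminf_{|x|\to\infty}|x|^{-a}V(x).
\end{equation}

For $Y\in\{X,X'\}$, the norm of $Y$ is equivalent to $\|\jx^ku\|_r$, with $(k,r)=(0,p)$ or $(b_0-\alpha,p')$ respectively. We put $\sigma_Y=k+N/r$, so that
\[
\sigma_X=N/p,\qquad\sigma_{X'}=2s_0-a-N/p .
\]

\begin{lemma}\label{green}
In range {\rm(II)}, assume \eqref{hardy} and $s(V)>\max\{\sigma_X,\sigma_{X'}\}$. The following hold for $Y\in\{X,X'\}$ and all large $R$, with $C$ independent of $R$.
\begin{itemize}
\item[(i)] If $z\ge0$ is a subsolution in $E(R)\cap B(n)$ that vanishes for $|x|\ge n$, then $\|\chi_{E(R)}z\|_Y\le C\|\chi_{S(R,3R)}z\|_Y$.
\item[(ii)] $\|G_R\|_{Y\to Y}\le CR^{-a}$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $s\in(\sigma_Y,s(V))$. By the maximum principle and \eqref{loc},
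\[
z\le h_{2R}\max_{|x|=2R}z\le CR^{-\sigma_Y}\|\chi_{S(R,3R)}z\|_Y\,(R/|x|)^s\quad\text{in }E(2R).
\]
The $Y$-norm of $\chi_{E(2R)}(R/|x|)^s$ is at most $CR^{\sigma_Y}$. This proves (i).

Let $S_j'=S(r_j,8r_j)$. By \eqref{barrier}, the operator $\chi_{S'_j}G_R\chi_{S'_j}$ has norm at most $C2^{j\eps}r_j^{-a}$ in $L^\infty$. All our weights are comparable to constants on $S_j'$, so symmetry and interpolation give the same bound in $Y$. If $f\ge0$ is supported in $S_j$, then $AG_Rf=0$ in $E(2r_j)\cap B(n)$. Applying (i) with radius $2r_j$, we obtain
\[
\|\chi_{E(r_j)}G_R\chi_{S_j}\|_{Y\to Y}\le C2^{j(\eps-a)}R^{-a}.
\]
This holds in both spaces, so by duality it also holds for $\chi_{S_j}G_R\chi_{E(r_j)}$. The sum over $j$ of these two positive operators dominates $G_R$, and (ii) follows.
\end{proof}

\begin{proposition}\label{suffII}
Under the assumptions of Lemma \ref{green}, let $\theta<\pi/2$. Then $\|J_n(\lambda)\|_p\le C/|\lambda|$ for large $\lambda\in\Sigma_\theta$, uniformly in $n$.
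\end{proposition}
\begin{proof}
Extend $U_{R_0}$ from $E(R_0)$ to a smooth positive function $U$ on $\R^N$. Then $AU\le\omega U$ for some $\omega$, so all the Dirichlet realizations have spectrum in $(-\infty,\omega]$. By self-adjointness,
\begin{equation}\label{L2}
\|J_n(\lambda)\|_{L^2(\mu)\to L^2(\mu)}\le C/|\lambda|
\end{equation}
for large $\lambda\in\Sigma_\theta$. Put $R=|\lambda|^{1/a}$. Let $f$ be bounded, $u=J_n(\lambda)f$ and $Y\in\{X,X'\}$.

\emph{Step 1: the inner region.} For $\kappa\ge1$ consider
\[
\fa(u,v)=\fa_\lambda(u,v)+\kappa\int\jx^{-2}u\bar v,\qquad\rho^{-2}=|\lambda|\jx^{-\alpha}+\kappa\jx^{-2},\qquad w=\jx^k .
\]
Since $\rho\le\kappa^{-1/2}\jx$, the terms of $\fa(v,v)$ containing $F$ and $V^-$ are bounded by $C\kappa^{-1/2}\mathcal N(v)$. The sum of the other terms has modulus at least $c_\theta\mathcal N(v)$. So \eqref{coerc} holds for large $\kappa$, with $M$ independent of $\kappa$ and $\lambda$. Also, $|\nabla\rho|+\rho|\nabla\log w|\le C\kappa^{-1/2}$.

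Fix $\kappa$ so large that Lemma \ref{weight} applies, and use it with $g=f/q+\kappa\jx^{-2}u$. We get
\[
\|u\|_Y\le C|\lambda|^{-1}\|f\|_Y+C\big\|\min\{1,\kappa(\jx/R)^a\}\,u\big\|_Y .
\]
For a small fixed $d>0$ and large $R$, the contribution of $B(dR)$ to the last term is absorbed. Thus
\begin{equation}\label{inner}
\|u\|_Y\le C|\lambda|^{-1}\|f\|_Y+C\|\chi_{E(dR)}u\|_Y .
\end{equation}

\emph{Step 2: the outer region.} By Kato's inequality, $-A|u|\le|f|+|\lambda||u|$. Hence, for $K\ge1$, the function $z=\big(|u|-G_{KR}(|f|+|\lambda||u|)\big)^+$ is a subsolution in $E(KR)\cap B(n)$, and $z\le|u|$. Lemma \ref{green} gives, with $C$ independent of $K$,
\[
\|\chi_{E(KR)}u\|_Y\le CK^{-a}\big(|\lambda|^{-1}\|f\|_Y+\|\chi_{E(KR)}u\|_Y\big)+C\|\chi_{S(KR,3KR)}u\|_Y .
\]
Fix $K$ with $CK^{-a}\le1/2$, and let $S=S(dR,3KR)$. Together with \eqref{inner}, this yields
\begin{equation}\label{reduce}
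\|J_n(\lambda)f\|_Y\le C|\lambda|^{-1}\|f\|_Y+C\|\chi_SJ_n(\lambda)f\|_Y .
\end{equation}

\emph{Step 3: the remaining annulus.} Suppose that $f$ is supported in $S$, and let $S'=S(dR/2,4KR)$. On $S'$ we have $\mu\asymp R^{b_0-\alpha}$, $|F|/q\le C/R$ and $(|\lambda|+V^-)/q\le C/R^2$. By \eqref{loc} and \eqref{L2},
\[
\|u\|_{L^\infty(S)}\le CR^{-N/2}\|u\|_{L^2(S')}+CR^{-a}\|f\|_\infty\le C|\lambda|^{-1}\|f\|_\infty .
\]
By symmetry and interpolation, $\chi_SJ_n(\lambda)\chi_S$ has norm at most $C/|\lambda|$ in every $L^r$, hence in $X'$. By \eqref{reduce} with $Y=X'$, the same bound holds for $J_n(\lambda)\chi_S$ in $X'$. By duality it holds for $\chi_SJ_n(\lambda)$ in $X$. Now apply \eqref{reduce} with $Y=X$.
\end{proof}

\section{Generation of analytic semigroups}\label{sec4}
We show that the conditions on $s(V)$ and $\ell(V)$ are necessary.

\begin{proposition}\label{necII}
In range {\rm(II)}, let $V\ge0$. If $A_p$ generates a $C_0$-semigroup, then $s(V)>N/p$.
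\end{proposition}
\begin{proof}
By Proposition \ref{approx}, $\lambda J_n(\lambda)$ is uniformly bounded in $X$ and in $X'$ for large real $\lambda$. Let $\tau>0$ and $\lambda=\tau R^a$. Define $h^\lambda_{R,n}$ and $h_R^\lambda$ in the same way as $h_{R,n}$ and $h_R$, with $A-\lambda$ in place of $A$. All these functions take values in $[0,1]$.

\emph{Step 1: an upper bound for $h_R^\lambda$.} We claim that, for large $R$,
\begin{equation}\label{upper}
\|h_R^\lambda\|_{L^p(E(3R))}\le C\tau^{-1}R^{N/p}.
\end{equation}
Let $\zeta$ be a standard cutoff at scale $R$, equal to $0$ in $B(3R/2)$ and to $1$ in $E(2R)$. Then $\zeta h^\lambda_{R,n}=J_n(\lambda)g$, where
\[
g=-2q\nabla\zeta\cdot\nabla h^\lambda_{R,n}-h^\lambda_{R,n}L\zeta .
\]
Since $Lh^\lambda_{R,n}\ge0$, Caccioppoli's inequality gives $\|g\|_1\le CR^{a+N}$.

Let $0\le\varphi\in C_c(E(3R))$. Then $z=J_n(\lambda)\varphi$ is a nonnegative subsolution in $B(3R)$. By symmetry and \eqref{loc},
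\[
\int h^\lambda_{R,n}\varphi\,d\mu=\int gz\,d\mu\le CR^{a+N-N/p'}\|z\|_{X'}\le C\lambda^{-1}R^{a+N/p}\|\varphi\|_{X'} .
\]
Letting $n\to\infty$ proves \eqref{upper}.

\emph{Step 2: choice of the radii.} Suppose that $s:=s(V)\le N/p$. Put $H(R,R')=\max_{|x|=R'}h_R(x)$. The maximum principle gives
\begin{equation}\label{submult}
h_R\le H(R,R')\,h_{R'}\quad\text{in }E(R'),\qquad R'\ge R.
\end{equation}
For integers $k\ge0$ let $d_k=2^{ks}\limsup_{R\to\infty}H(R,2^kR)$. We have $d_k\ge1$, because otherwise iterating \eqref{submult} would give $s(V)>s$. Hence there are $C_0$ and arbitrarily large $k$ such that $d_j\le C_0d_k$ for all $j\le k$. Indeed, if $(d_j)$ is bounded we take $C_0=\sup_j d_j$, and otherwise we take the indices at which it reaches a new maximum.

Fix such a $k$. There are arbitrarily large $R$ for which, with $r_j=2^jR$,
\[
H(R,r_k)\ge\tfrac12d_k2^{-ks},\qquad H(r_j,r_k)\le2d_{k-j}2^{-(k-j)s}\quad(0\le j\le k).
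\]
For these $R$,
\begin{equation}\label{reverse}
H(r_j,r_k)\le4C_02^{js}H(R,r_k),\qquad0\le j\le k .
\end{equation}

\emph{Step 3: a lower bound for $h_R^\lambda$.} Choose $x_0$ with $|x_0|=r_k$ and $h_R(x_0)=H(R,r_k)$. We claim that, with $C$ independent of $j,k,R$,
\begin{equation}\label{pieces}
G_R(\chi_{S_j}h_R)(x_0)\le C2^{2j\eps}r_j^{-a}H(R,r_k),\qquad j\ge0 .
\end{equation}
Let $j<k$. By \eqref{defs}, $h_R\le C2^{-j(s-\eps)}$ on $S_j$. By \eqref{barrier} and the maximum principle in $E(r_{j+1})\cap B(n)$,
\[
G_R(\chi_{S_j})(x_0)\le C2^{j\eps}r_j^{-a}H(r_{j+1},r_k).
\]
So \eqref{pieces} follows from \eqref{reverse}. For $j\ge k$, \eqref{submult} and \eqref{barrier} give $h_R\le C2^{-(j-k)s_0}H(R,r_k)$ on $S_j$, while $G_R(\chi_{S_j})(x_0)\le C2^{j\eps}r_j^{-a}2^{(j-k)s_0}$. This proves the claim.

Now $h_{R,n}-h^\lambda_{R,n}=\lambda G_Rh^\lambda_{R,n}\le\lambda G_Rh_R$. Since $2\eps<a$, summing \eqref{pieces} and letting $n\to\infty$ gives
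\[
h_R^\lambda(x_0)\ge(1-C\tau)H(R,r_k).
\]
Fix $\tau$, independently of $k$, so that $C\tau\le1/2$. The maximum principle gives $h_R^\lambda(x_0)\le H(r_j,r_k)\max_{|x|=r_j}h_R^\lambda$. By \eqref{reverse}, therefore,
\[
\max_{|x|=r_j}h_R^\lambda\ge(8C_0)^{-1}2^{-js},\qquad0\le j\le k .
\]
By \eqref{loc}, for $3\le j\le k$ the integral of $(h_R^\lambda)^p$ over $S(r_{j-1},r_{j+1})$ is at least $C^{-1}r_j^N2^{-jsp}\ge C^{-1}R^N$. Summing over $j$ and using \eqref{upper}, we get $k-2\le C\tau^{-p}$. This is false for large $k$.
\end{proof}

In range (III), if $|x|^{\alpha-2\gamma}V(x)$ has a limit in $[0,\infty]$ at infinity, then this limit equals $\ell(V)$. One inequality is immediate. For the other, test \eqref{defl} with $u(x/R)$ and use $\gamma-\alpha>-1$.

\begin{proposition}\label{necIII}
In range {\rm(III)}, assume either that $|x|^{\alpha-2\gamma}V\to\ell\in[0,\infty)$, or that $V\ge0$ and $\ell:=\ell(V)=0$. If $A_p$ generates an analytic semigroup, its angle is at most $\arctan(2\sqrt\ell/|b|)$. In particular, it generates no analytic semigroup if $\ell=0$.
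\end{proposition}
\begin{proof}
Let $\theta>0$ be smaller than the angle. Put $(r,w)=(p,1)$ if $p\le2$ and $(r,w)=(p',\mu)$ if $p>2$, so that $r\le2$. For compactly supported $v\in H^2$ and large $\lambda\in\Sigma_\theta$,
\begin{equation}\label{apriori}
|\lambda|\,\|wv\|_r\le C\|w(\lambda-A)v\|_r .
\end{equation}
For $p\le2$ this is the resolvent estimate. For $p>2$ it follows from $\int fv\,d\mu=\int u\,(\lambda-A)v\,d\mu$, where $f\in C_c$ and $u=(\lambda-A_p)^{-1}f$.

Fix $K>0$ and put $\nu=\gamma-\alpha$. For points with $|y_k|\to\infty$ and $y_k/|y_k|\to e$, write $x=y_k+|y_k|^{-\nu}\xi$ with $\xi\in B(K)$. Let $\Lambda_k=|y_k|^{2\gamma-\alpha}$, which tends to infinity. In the variable $\xi$,
\[
\Lambda_k^{-1}A=q_k(\Delta+\Psi_k\cdot\nabla-W_k),\qquad W_k=|y_k|^{-2\nu}V/q .
\]
Since $\nu>-1$, we have $q_k\to1$, $\Psi_k\to be$ and $\mu(x)/\mu(y_k)\to\exp(be\cdot\xi)$, uniformly on $B(K)$. Under the first assumption $W_k\to\ell$ uniformly, and we put $z_k=1$.

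Under the second assumption we choose the points $y_k$ as follows. Take functions whose supports go to infinity and whose quotients in \eqref{defl} tend to zero. Cover each support by balls $B(y,K|y|^{-\nu})$, centred in it, with overlap bounded in terms of $N$. On one of these balls the quotient is at most $C(N)$ times the global one; let $y_k$ be its centre. We rescale, take absolute values and pass to a subsequence. This gives $0\le u_k\in H^1(B(K))$ with
\[
\int_{B(K)}u_k^2=|B(K)|,\qquad\int_{B(K)}(|\nabla u_k|^2+W_ku_k^2)\to0 .
\]
By Poincar\'e's inequality, $u_k\to1$ in $H^1(B(K))$. Let $z_k$ minimize the last integral in $u_k+H^1_0(B(K))$. Then $z_k\in H^2_{loc}$, $\Delta z_k=W_kz_k$, and $z_k\to1$ in $H^1(B(K))$.

In both cases, apply \eqref{apriori} with $v=\varphi z_k$ and $\lambda=\Lambda_k\zeta$, where $\varphi\in C_c^\infty(B(K))$ and $\zeta\in\Sigma_\theta$. We have
\[
\Lambda_k^{-1}A(\varphi z_k)\to(\Delta+be\cdot\nabla-\ell)\varphi
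\]
in $L^2(B(K))$, hence in $L^r(B(K))$. If $p>2$, conjugation with the limiting weight $\exp(be\cdot\xi)$ only changes $e$ into $-e$. After an orthogonal change of variables we obtain, with $C$ independent of $K$,
\[
|\zeta|\,\|\varphi\|_r\le C\|(\zeta-\Delta-bD_1+\ell)\varphi\|_r,\qquad\varphi\in C_c^\infty(B(K)).
\]
Take $\varphi=\exp(it\xi_1)\varphi_0(\xi/K)$ and let $K\to\infty$. This gives $|\zeta|\le C|\zeta+t^2-ibt+\ell|$. So $-t^2-\ell+ibt\notin\Sigma_\theta$ for real $t\ne0$, and
\[
\tan\theta\le\inf_{t\ne0}\frac{t^2+\ell}{|bt|}=\frac{2\sqrt\ell}{|b|}.\qedhere
\]
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $N\ge1$, $1\le p<\infty$, $\alpha,\gamma\ge0$, $b\in\R$ and $0\le V\in L^\infty_{loc}(\R^N)$.
\begin{itemize}
\item[(i)] In range {\rm(I)}, $A_p$ generates an analytic semigroup of angle $\pi/2$.
\item[(ii)] In range {\rm(II)}, $A_p$ generates a $C_0$-semigroup if and only if $s(V)>N/p$. The semigroup is then analytic of angle $\pi/2$.
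\item[(iii)] In range {\rm(III)}, $A_p$ generates an analytic semigroup if and only if $\ell(V)>0$. The angle is at least $\arctan(2\sqrt{\ell(V)}/|b|)$, with equality if $|x|^{\alpha-2\gamma}V$ has a limit at infinity.
\end{itemize}
These semigroups are positive and consistent in $p$.
\end{theorem}
\begin{proof}
Condition (U) holds because $V\ge0$. Parts (i) and (iii) follow from Propositions \ref{approx}, \ref{suffI} and \ref{necIII}. In range (II), \eqref{slower} gives $s(V)\ge2s_0>\sigma_{X'}$. So (ii) follows from Propositions \ref{approx}, \ref{suffII} and \ref{necII}. In every case the semigroup is the strong limit of $T_n(\cdot)$, which gives the last assertion.
\end{proof}

\begin{remark}\rm
In range (II), \eqref{slower} shows that $|x|^{2-\alpha}V\to\infty$ is sufficient for all $b$ and $p$, however slow or irregular the divergence. In range (III), $V$ may vanish on most of the space. By Poincar\'e's inequality and a covering argument, $\ell(V)>0$ as soon as, for some $\delta>0$, we have $V\ge\delta|x|^{2\gamma-\alpha}$ on a fixed proportion of every ball $B(y,|y|^{\alpha-\gamma})$ with $|y|$ large.

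For general $V$ in range (III), we do not characterize the generation of non-analytic semigroups, and we give only a lower bound for the angle. For power potentials both questions are answered below.
\end{remark}

\section{Power potentials and characterization of the domain}\label{sec5}
Let $V=c|x|^\beta$ with $\beta\ge0$ and $c\in\R$, and put $\beta=0$ if $c=0$. In this section $r=|x|$. Let
\[
m=\max\{\alpha-2,\ \gamma-1,\ \beta\}.
\]
If $m=0$, set $P\equiv1$. If $m>0$, set
\[
P(\sigma)=a_1\sigma(N-2-\sigma)+b_1\sigma+c_1 .
\]
Here $a_1=1$ if $\alpha-2=m$, $b_1=b$ if $\gamma-1=m$, and $c_1=c$ if $\beta=m$; each coefficient is zero otherwise. The polynomial $P$ is never identically zero. When it has degree two, it is the indicial polynomial of \cite{MOSS}, and for $p>1$ the conditions below correspond to those found there in the scale invariant case.

\begin{lemma}\label{super}
If $P(\sigma)\ge0$, there are $\omega\in\R$ and smooth positive radial functions $U,U^*$ on $\R^N$ such that
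\[
U\asymp\jx^{-\sigma},\qquad\mu U^*\asymp\jx^{\sigma-m-N},
\]
and both satisfy $Av\le(\omega-\frac12P(\sigma)\jx^m)v$. If $P(\sigma)\le0$ and $\lambda\in\R$, there is a function $v\asymp r^{-\sigma}$ with $Av\ge\lambda v$ near infinity.
\end{lemma}
\begin{proof}
Let $v_\sigma$ be either $r^{-\sigma}$ or $r^{\sigma-m-N}/\mu$. For the second choice we compute by means of
\[
\mu Av=\Delta(q\mu v)-\dive(F\mu v)-V\mu v .
\]
If $m=0$, then $Av_\sigma=O(v_\sigma)$ at infinity. If $m>0$, then for some $\delta\in(0,m]$,
\begin{equation}\label{indicial}
Av_\sigma=-\big(P(\sigma)+O(r^{-\delta})\big)r^mv_\sigma .
\end{equation}
So $v_\sigma$ has the required properties near infinity if $P(\sigma)\ne0$.

If $P(\sigma)=0$, choose $0<\eps<\delta$ with $P(\sigma\pm\eps)\ne0$ and use $(1\pm r^{-\eps})v_\sigma$. The function $r^{-\eps}v_\sigma$ is $v_{\sigma+\eps}$ or $v_{\sigma-\eps}$. It contributes a term of order $r^{m-\eps}v_\sigma$, whose sign we can choose and which dominates all the others. Finally, extend the functions smoothly and positively to $\R^N$ and take $\omega$ large.
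\end{proof}

We also need Schur's test. Let $K$ be a positive operator, symmetric with respect to a measure $\tilde\mu$, with $KU\le MU$ and $KU^*\le MU^*$. H\"older's inequality gives $|Kf|^p\le(MU)^{p-1}K(U^{1-p}|f|^p)$. Integrating against $U^*d\tilde\mu$, we obtain
\begin{equation}\label{schur}
\|K\|\le M\quad\text{in }L^p(U^{1-p}U^*\,d\tilde\mu).
\end{equation}

\begin{theorem}\label{power}
Let $N\ge1$, $1\le p<\infty$, $\alpha,\beta,\gamma\ge0$, $b,c\in\R$ and $V=c|x|^\beta$. Then $A_p$ generates a $C_0$-semigroup if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\deg P=2$, the roots $s_1,s_2$ of $P$ are real, and $s_1\le N/p<s_2$;
\item[(b)] $\deg P\le1$, $P(N/p)\ge0$ and $P((N+m)/p)\ge0$.
\end{itemize}
The semigroup is positive. It is analytic if and only if
\[
\gamma\le\max\Big\{\alpha-1,\ \frac{\alpha+\beta}2\Big\}.
\]
Its angle is then $\arctan(2\sqrt c/|b|)$ if $2\gamma=\alpha+\beta$ and $\beta>\max\{\alpha-2,0\}$, and $\pi/2$ in all other cases.
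\end{theorem}
\begin{proof}
\emph{Step 1: sufficiency.} In both cases $P(N/p)\ge0$, so Lemma \ref{super} gives (U) with $V_0=V$.

In case (a) we are in range (II), with $s_1+s_2=2s_0$ and $r^{-a}V\to c_1>-s_0^2$. Thus \eqref{hardy} holds, and $s(V)\ge s_2$ by \eqref{slower}. Moreover, $s_2>\sigma_X$ and $s_2\ge2s_0-N/p>\sigma_{X'}$. By Propositions \ref{approx} and \ref{suffII}, $A_p$ generates a positive analytic semigroup of angle $\pi/2$.

In case (b), apply Lemma \ref{super} with $\sigma=(N+m)/p$. Then $T_n(t)U\le e^{\omega t}U$, $T_n(t)U^*\le e^{\omega t}U^*$ and $U^{1-p}U^*\mu\asymp1$. By \eqref{schur}, $\|T_n(t)\|_p\le Ce^{\omega t}$, and Proposition \ref{approx} applies.

\emph{Step 2: necessity for $\deg P=2$.} We use radial solutions, as in \cite{MOSS}. For real $\lambda$, let $y_\lambda$ be the regular radial solution of $Ay=\lambda y$ with $y(0)=1$. In the variable $t=\log r$, the radial equation is
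\[
y''+(2s_0+O(e^{-\delta t}))y'-(c_1+O(e^{-\delta t}))y=0 .
\]
Order the roots of $P$ so that $\re s_1\le\re s_2$. The coefficients converge exponentially, so there is a fundamental system asymptotic to that of the limiting equation \cite[Chapter 1]{Ea}. The latter is $r^{-s_1},r^{-s_2}$, or $r^{-s_1},r^{-s_1}\log r$ for a double root.

If $N/p<\re s_1$, then $y_\lambda\in L^p$ and every real $\lambda$ is an eigenvalue of $A_p$. If $N/p\ge\re s_2$, no nonzero radial solution is in $L^p$ near infinity. In this case take a radial $f\in C_c$ with $\int fy_\lambda\,d\mu\ne0$. If $(\lambda-A_p)u=f$, the spherical mean of $u$ solves the same equation and has compact support. Integration by parts gives $\int fy_\lambda\,d\mu=0$, a contradiction. So $\lambda-A_p$ is not surjective. Generation therefore requires $\re s_1\le N/p<\re s_2$, which is (a).

\emph{Step 3: necessity for $\deg P\le1$.} We may assume $m>0$, so that $\alpha-2<m$. Let $A_p$ generate $T(\cdot)$ and put $M=\sup_{t\le1}\|T(t)\|$. Let $x\mapsto x_t$ be the flow of $\dot x=b_1|x|^mx$. For $f\in C_c^\infty(\R^N\setminus\{0\})$, the function
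\[
w(t,x)=f(x_t)\exp\Big(-c_1\int_0^t|x_\tau|^m\,d\tau\Big),
\]
set equal to zero where $x_t$ is undefined, solves $\partial_tw=r^m(b_1x\cdot\nabla w-c_1w)$. It is smooth and compactly supported in $\R^N\setminus\{0\}$ for $0\le t\le t_0$, provided the backward flow of the support of $f$ exists up to time $t_0$.

Put $w_R(t,x)=w(R^mt,x/R)$. Then $\|(\partial_t-A)w_R\|_p=o(R^{m+N/p})$ as $R\to\infty$, uniformly for $t\le t_0R^{-m}$. Duhamel's formula gives, in the limit, $\|w(t_0)\|_p\le M\|f\|_p$. On the other hand, a change of variables gives
\[
\|w(t_0)\|_p^p=\int|f(y)|^p\exp\Big(-p\,P\Big(\frac{N+m}p\Big)\int_0^{t_0}|y_{-\tau}|^m\,d\tau\Big)dy .
\]
For $|y|=1$ we have $|y_{-\tau}|^m=(1+mb_1\tau)^{-1}$. Its integral over the whole interval of existence diverges, whatever the sign of $b_1$. Taking $f$ concentrated near the unit sphere, we conclude that $P((N+m)/p)\ge0$.

Suppose now that $P(N/p)<0$. Then $b_1>0$, and there are $N/p<\sigma<\sigma'$ with $P(\sigma)<0<P(\sigma')$. For large $\lambda$, Lemma \ref{super} gives a positive supersolution for $A-\lambda$, so $y_\lambda>0$. By \eqref{indicial}, for large $R$ the function
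\[
z=\big((R/r)^\sigma-(R/r)^{\sigma'}\big)^+
\]
satisfies $Az\ge\lambda z$. It is nonzero and lies in $L^p$. Lemma \ref{unique}, with $U=y_\lambda$, then forces $y_\lambda\in L^p$. So every large $\lambda$ is an eigenvalue of $A_p$, which is impossible.

\emph{Step 4: analyticity.} If $c\ge0$, apply Theorem \ref{main}. In range (III), $\ell(V)$ equals $0$, $c$ or $\infty$ according as $\beta$ is smaller than, equal to or larger than $2\gamma-\alpha$. The case $c<0$, $\beta=0$ is a bounded perturbation of the case $c=0$.

Let $c<0$ and $\beta>0$. If $\deg P=2$, then $\gamma\le\alpha-1$ and Step 1 applies. If $\deg P=0$, there is no semigroup. If $\deg P=1$, then $\gamma>\alpha-1$ and $\gamma\ge\beta+1$, so $2\gamma>\alpha+\beta$. In this case Proposition \ref{necIII}, with $\ell=0$, excludes analyticity.
\end{proof}

Finally, we compare the maximal domain with the space
\[
D_p(A)=\{u\in W^{2,p}(\R^N):\ \jx^mu,\ \jx^{\alpha-1}\nabla u,\ F\cdot\nabla u,\ \jx^\alpha D^2u\in L^p\}.
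\]
Under the hypotheses of \cite{BGRT} we have $P\equiv c>0$, and $D_p(A)$ is the space found there. For bounded diffusion coefficients, descriptions of this kind without analyticity are given in \cite{PRS}.

\begin{theorem}\label{domain}
Let $1<p<\infty$ and $V=c|x|^\beta$, and suppose that $A_p$ generates a $C_0$-semigroup. Then $D_{p,max}(A)=D_p(A)$ if and only if $P(N/p+m)>0$.
\end{theorem}
\begin{proof}
Clearly $D_p(A)\subset D_{p,max}(A)$. Condition (U) holds by Theorem \ref{power} and Lemma \ref{super}. Let $\sigma=N/p+m$ and let $\lambda$ be large.

Suppose that $P(\sigma)\le0$, so that $m>0$. Take $0\le f\in C_c$, $f\ne0$. Then $u=(\lambda-A_p)^{-1}f$ is strictly positive, by the strong maximum principle. Let $v\asymp r^{-\sigma}$ satisfy $Av\ge\lambda v$ in $E(R)$, and choose $\eps>0$ with $\eps v<u$ on $|x|=R$. Lemma \ref{unique}, applied to $\chi_{E(R)}(\eps v-u)^+$, gives $u\ge\eps v$ in $E(R)$. Hence $\jx^mu\notin L^p$.

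Suppose that $P(\sigma)>0$. The operator $K=J_n(\lambda)\jx^m$ is symmetric with respect to $\jx^md\mu$. By Lemma \ref{super}, \eqref{schur} applies with $M=2/P(\sigma)$, and $U^{1-p}U^*\jx^m\mu\asymp\jx^{mp}$. Thus $\|\jx^mJ_n(\lambda)f\|_p\le C\|f\|_p$. Letting $n\to\infty$, we see that every $u\in D_{p,max}(A)$ satisfies $\jx^mu\in L^p$, and hence $Lu\in L^p$.

It remains to separate the two terms of $Lu$. For constant $\xi\in\R^N$ and $v\in W^{2,p}$,
\begin{equation}\label{CZ}
\|D^2v\|_p+\|\xi\cdot\nabla v\|_p\le C\|\Delta v+\xi\cdot\nabla v\|_p ,
\end{equation}
with $C$ independent of $\xi$. To see this, apply the parabolic Calder\'on--Zygmund inequality $\|D_x^2w\|_p\le C\|(\partial_t-\Delta)w\|_p$ in $\R^{N+1}$ to $w=\varphi(t/k)v(x-t\xi)$, with $\varphi\in C_c^\infty(\R)$, and let $k\to\infty$. By a linear change of variables, \eqref{CZ} extends to any constant elliptic principal part.

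For $R\ge1$ put $v(x)=u(Rx)$. On $S'=S(1/2,4)$,
\[
R^2(q^{-1}Lu)(Rx)=\Delta v+\tau e_R(r)\partial_rv,\qquad\tau=bR^{\gamma+1-\alpha},\qquad e_R(r)=\frac{r^\gamma R^\alpha}{q(Rr)} .
\]
The functions $e_R$ are uniformly Lipschitz there, and $e_R\asymp1$. In local polar coordinates, $\partial_r$ is a constant direction. We freeze the principal coefficients and $e_R$ on small patches, whose size does not depend on $R$. The errors are small multiples of $\|D^2v\|_p+|\tau|\|\partial_rv\|_p$, and \eqref{CZ} absorbs them. The cutoffs and the remaining first order terms contribute at most $C(\|\nabla v\|_p+(1+|\tau|)\|v\|_p)$. We remove the gradient by interpolation on nested sets, as in \cite[Theorem 9.11]{GT}, and obtain
\[
\|v\|_{W^{2,p}(S(1,2))}\le C\|\Delta v+\tau e_R\partial_rv\|_{L^p(S')}+C(1+|\tau|)\|v\|_{L^p(S')} .
\]
Multiply by $R^{\alpha-2}$ and note that $R^{\alpha-2}(1+|\tau|)\le CR^m$. Scaling back and summing the $p$-th powers over $R=2^j$, $j\ge0$, gives
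\[
\|\jx^\alpha D^2u\|_{L^p(E(1))}+\|\jx^{\alpha-1}\nabla u\|_{L^p(E(1))}\le C\big(\|Lu\|_p+\|\jx^mu\|_p\big).
\]
Since $u\in W^{2,p}_{loc}$ and $F\cdot\nabla u=Lu-q\Delta u$, it follows that $u\in D_p(A)$.
\end{proof}

\end{document}
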